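\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newcommand{\barW}{\overline{W}}
\newcommand{\bitimes}[2]{\,_{#1}\!\!\times_{#2}}
\newcommand{\arrows}{\rightrightarrows}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{From groupoid horns to local Lie $2$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mehta and Tang that the bar construction turns a double Lie groupoid into a local Lie $2$-groupoid, and a full double Lie groupoid into a Lie $2$-groupoid. A single change of variables reduces the filling of an $n$-dimensional horn to the filling of an $(n-1)$-dimensional horn in the nerve of an ordinary groupoid.
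\end{abstract}

\maketitle

\section{Introduction}

In the nerve of a groupoid, every horn of dimension at least $2$ has exactly one filler. In a $2$-groupoid the same holds from dimension $3$ on. A shift of this kind is familiar from the classifying complex $\barW G$ of a simplicial group, where an $n$-dimensional horn is filled by filling an $(n-1)$-dimensional horn in $G$.

Artin and Mazur \cite{AM} defined the bar construction $\barW$ for any bisimplicial set. Cegarra and Remedios \cite[Proposition 2]{CR} showed that it yields a Kan complex when the bisimplicial set satisfies an extension condition; see also \cite[\S2]{CHR}. In the smooth category, Mehta and Tang \cite[Theorem 4.5]{MT} proved that, for a double Lie groupoid $D$ with nerve $ND$, the simplicial manifold $\barW ND$ is a local Lie $2$-groupoid, and that it is a Lie $2$-groupoid if $D$ is full. Recent work \cite{AKR, JM, Ron} relies on their theorem, and we know of no other proof of it.

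The proof in \cite{MT} has two parts. For $n=2$, the horn map $\lambda_{2,2}$ is factored through the double-source map. For $n\geq 3$, an $n$-simplex is reconstructed from its first three faces, and a further argument, which is only indicated, compares this reconstruction with each of the other faces. This treats $\lambda_{n,k}$ for $k>2$, and the last three faces treat $k<n-2$. The maps $\lambda_{2,0}$, $\lambda_{2,1}$, $\lambda_{3,1}$, $\lambda_{3,2}$, and $\lambda_{4,2}$ are left to the reader.

In this paper, we obtain all the horn maps from one computation. A simplex of $\barW ND$ is a staircase of squares. It consists of its $0$th face together with a first row, and the first row is a string of arrows in an ordinary groupoid $E$. We show that the other faces of the staircase correspond to the faces of this string (Proposition \ref{prop:row}). Thus, for $n\geq 2$ and $k\geq 1$,
\[
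\fbox{$(n,k)$-horn in $\barW ND$}\;=\;\fbox{$0$th face}\;+\;\fbox{$(n-1,k-1)$-horn in $NE$},
\]
where the two pieces agree along their common edges. When $n\geq 3$, the horn in $NE$ has a unique filler. When $n=2$, it is just an object of $E$, and the double-source map appears. The case $k=0$ follows by reflecting the staircase. There are no exceptional horns, and no comparison of faces remains to be made. We use no result of \cite{MT}, and we also verify that the horn spaces are manifolds and that the face maps are submersions.

The change of variables is modeled on the classical trivialization of the twisted Cartesian product $WG\to\barW G$ over a simplex \cite[\S\S18--21]{May}; for internal and smooth versions of that theory, see Stevenson \cite[\S4.2]{St1} and Wolfson \cite[\S6]{Wol}. Our notation for simplices spells out the known adjunction between $\barW$ and total d\'ecalage (see \cite{St2}). The use of the double-source map in dimension $2$, and the step of dividing one square by another, both occur in \cite{MT}. What we add is the observation that a single division, performed on the whole first row, turns every horn into a horn of a groupoid.

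In \S\ref{sec:prelim}, we recall the definitions and describe the simplices of $\barW ND$. In \S\ref{sec:row}, we introduce $E$ and carry out the change of variables. The theorem is deduced in \S\ref{sec:horns}.

\section{Double Lie groupoids and the bar construction}\label{sec:prelim}

We call a map between subsets of manifolds \emph{smooth} if it is locally the restriction of a smooth map of the ambient manifolds \cite[\S1]{Mil}. On embedded submanifolds this is the usual notion. A subset that is diffeomorphic to a manifold is an embedded submanifold, because the diffeomorphism is a homeomorphism onto its image and has smooth local left inverses. With this convention, any map given by a formula in the structure maps of Lie groupoids is smooth, even before its domain is known to be a manifold. We also use the fact that the base change of a (surjective) submersion along a smooth map of manifolds is a (surjective) submersion of manifolds.

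\subsection{Definitions}

Write $[n]=\{0,\dots,n\}$. Let $X_\bullet$ be a sequence of manifolds with smooth face maps $f_i$ and degeneracy maps $\delta_i$ satisfying the simplicial identities. Following \cite{MT}, we call $X_\bullet$ a \emph{simplicial manifold} if the $f_i$ are surjective submersions and the $\delta_i$ are embeddings.

An \emph{$(n,k)$-horn} is a family of $(n-1)$-simplices, one with vertex set $[n]\setminus\{i\}$ for each $i\neq k$, any two of which agree on their common face. These families form a subset $\Lambda_{n,k}X$ of $(X_{n-1})^n$, and the \emph{horn map} $\lambda_{n,k}:X_n\to\Lambda_{n,k}X$ sends $x$ to $(f_ix)_{i\neq k}$.

\begin{definition}[\cite{Hen,Zhu}]
A simplicial manifold is a \emph{local Lie $2$-groupoid} if every $\lambda_{n,k}$ is a submersion, and is injective and \'etale when $n\geq 3$. It is a \emph{Lie $2$-groupoid} if, moreover, every $\lambda_{n,k}$ is surjective.
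\end{definition}

\begin{definition}[\cite{BM,MT}]
A \emph{double Lie groupoid} consists of four Lie groupoids
\[
\xymatrix{V \ar@<2pt>[d] \ar@<-2pt>[d] & D \ar@<2pt>[l] \ar@<-2pt>[l] \ar@<2pt>[d] \ar@<-2pt>[d] \\ M & H \ar@<2pt>[l] \ar@<-2pt>[l]}
\]
such that the structure maps of each groupoid structure on $D$ are morphisms for the other, and such that the \emph{double-source map}
\[
(s_V,s_H):D\to V\bitimes{s}{s}H
\]
is a submersion. It is \emph{full} if this map is surjective.
\end{definition}

Here $s_V,t_V,\cdot_V,\iota_V$ are the source, target, product, and inverse of $D\arrows V$, and similarly for $D\arrows H$. (In \cite{MT} the axioms mention only sources, targets, and products. The rest follows, since a map of groupoids that preserves products preserves units and inverses.) We identify $V$, $H$, and $M$ with their images in $D$ under the unit maps. An element $\alpha\in D$ is drawn as a square with top $t_V\alpha$, bottom $s_V\alpha$, left side $t_H\alpha$, and right side $s_H\alpha$. Thus $\cdot_H$ is horizontal composition and $\cdot_V$ is vertical composition.

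\subsection{The nerve of a groupoid}

Let $G$ be a groupoid and $S$ a nonempty finite set of integers. A \emph{cocycle} on $S$ is a family of arrows $g_{ab}$, for $a\leq b$ in $S$, such that $g_{ab}g_{bc}=g_{ac}$. In particular, each $g_{aa}$ is a unit, which we call the object at the vertex $a$. We write $N_SG$ for the set of cocycles. The nerve $NG$ has $N_{[n]}G$ as its set of $n$-simplices, and its face maps are the restrictions. The following fact is standard.

\begin{lemma}\label{lemma:nerve}
A horn of dimension at least $2$ in $NG$ has a unique filler, which is given by a formula in the structure maps of $G$.
\end{lemma}

\begin{proof}
Let $S$ be the vertex set and $k$ the vertex common to all faces of the horn. Since $|S|\geq 3$, each pair $\{a,k\}$ lies in one of these faces. So the horn provides arrows $u_a$ with a common target, where $u_a=g_{ka}$ for $a\geq k$ and $u_a=g_{ak}^{-1}$ for $a\leq k$. Any cocycle on a set containing $k$ satisfies $g_{ab}=u_a^{-1}u_b$. Hence this formula gives the only possible filler, and the cocycle that it defines restricts to each of the given faces.
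\end{proof}

A cocycle in $D\arrows H$ will be called a \emph{horizontal cocycle}. Since $\cdot_V$ and $\iota_V$ are morphisms for $\cdot_H$, we have:
\begin{equation}\label{eqn:interchange}
\text{vertical products and inverses of horizontal cocycles are horizontal cocycles.}
\end{equation}

\subsection{The bar construction}

An element of the nerve $N_{p,q}D$ is a composable array of squares with $p$ rows and $q$ columns, or a string in $V$ or $H$ or a point of $M$ if $pq=0$. It has $p+1$ horizontal and $q+1$ vertical grid lines. Let $x^{ij}_{ab}\in D$ be the product of the block lying between the horizontal lines $i\leq j$ and the vertical lines $a\leq b$. In this way, arrays correspond to families that are cocycles in each pair of indices:
\begin{align}
x^{ij}_{ab}\cdot_H x^{ij}_{bc}&=x^{ij}_{ac},\label{eqn:H}\\
x^{hi}_{ab}\cdot_V x^{ij}_{ab}&=x^{hj}_{ab}.\label{eqn:V}
\end{align}
Note that \eqref{eqn:V} implies $t_Vx^{ij}_{ab}=x^{ii}_{ab}$ and $s_Vx^{ij}_{ab}=x^{jj}_{ab}$. The face and degeneracy maps of $ND$ delete and repeat grid lines.

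By definition, an $n$-simplex of $\barW ND$ is a tuple $(x_0,\dots,x_n)$, with $x_m\in N_{m,n-m}D$, such that $x_m$ without its first vertical line equals $x_{m+1}$ without its last horizontal line. Number the horizontal lines of $x_m$ by $0,\dots,m$ and its vertical lines by $m,\dots,n$. The face map $f_i$ discards $x_i$ and deletes the line numbered $i$ from each of the other arrays. The degeneracy $\delta_i$ similarly repeats the index $i$.

With this numbering, an entry $x^{ij}_{ab}$ occurs in $x_m$ exactly when $j\leq m\leq a$, and the matching conditions say that all its occurrences are equal. This suggests the following notation.

\begin{definition}
For a nonempty finite set $S$ of integers, $X(S)$ is the set of families $x^{ij}_{ab}\in D$, indexed by $i\leq j\leq a\leq b$ in $S$, that satisfy \eqref{eqn:H} and \eqref{eqn:V} for all $h\leq i\leq j\leq a\leq b\leq c$ in $S$.
\end{definition}

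Each instance of \eqref{eqn:H} or \eqref{eqn:V} involves only entries of the array $x_j$. Therefore
\[
X_n:=\barW_nND=X([n]),
\]
the identification is smooth in both directions, and $f_i$ is restriction to $[n]\setminus\{i\}$. In particular, $X_0=M$ and $X_1=V\bitimes{s}{t}H$, with coordinates $\theta=x^{00}_{01}$ and $\eta=x^{01}_{11}$. The face maps $f_0(\theta,\eta)=s(\eta)$ and $f_1(\theta,\eta)=t(\theta)$ are surjective submersions $X_1\to M$.

\section{The first row of a simplex}\label{sec:row}

\subsection{The groupoid $E$}

Define a groupoid $E\arrows X_1$ by
\[
E=\{(\theta,\alpha,\theta')\in V\times D\times V:\theta\cdot t_V\alpha=\theta'\},
\]
with source $s_E(\theta,\alpha,\theta')=(\theta',s_H\alpha)$, target $t_E(\theta,\alpha,\theta')=(\theta,t_H\alpha)$, and product
\[
(\theta,\alpha,\theta')(\theta',\alpha',\theta'')=(\theta,\alpha\cdot_H\alpha',\theta'').
\]
The inverse of $(\theta,\alpha,\theta')$ is $(\theta',\iota_H\alpha,\theta)$. Taking the bottom edge gives a morphism $\pi:E\to V$, $\pi(\theta,\alpha,\theta')=s_V\alpha$, which on objects is $f_0:X_1\to M$. A cocycle in $E$ is a pair $(\theta,\beta)$ consisting of a horizontal cocycle $(\beta_{ab})$ and elements $\theta_a\in V$ such that
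\begin{equation}\label{eqn:theta}
\theta_a\cdot t_V\beta_{ab}=\theta_b.
\end{equation}

An arrow of $E$ is determined by $\alpha$ and $\theta'$, which are subject only to $s(\theta')=t(s_H\alpha)$. Hence
\begin{equation}\label{eqn:corner}
(\pi,s_E):E\to V\bitimes{s}{f_0}X_1,\qquad(\theta,\alpha,\theta')\mapsto\bigl(s_V\alpha,(\theta',s_H\alpha)\bigr),
\end{equation}
is the base change of the double-source map along the surjection $(v,(\theta',\eta))\mapsto(v,\eta)$. So it is a submersion, and it is surjective if and only if $D$ is full. The same is true of $(\pi,t_E):E\to V\bitimes{t}{f_0}X_1$, which differs from \eqref{eqn:corner} by the inversions of $E$ and $V$.

\subsection{Adding a vertex}

Let $n\geq 1$ and $I=\{1,\dots,n\}$. The top edge of a simplex $x\in X(I)$ is the cocycle $\rho(x)=(x^{11}_{ab})\in N_IV$. The next proposition describes the ways to attach the vertex $0$ to a face $x|_S$ of $x$. The point is that the formulas refer to the line $1$ of $x$ even when $1\notin S$, so they are the same for all faces.

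\begin{prop}\label{prop:row}
Let $x\in X(I)$ and $\emptyset\neq S\subseteq I$. The formulas
\begin{equation}\label{eqn:row}
z^{00}_{0a}=\theta_a,\qquad z^{0j}_{ab}=\beta_{ab}\cdot_V x^{1j}_{ab}\qquad(j\leq a\leq b\text{ in }S)
\end{equation}
define a bijection
\[
\{z\in X(\{0\}\cup S):z|_S=x|_S\}\;\cong\;\{(\theta,\beta)\in N_SE:\pi(\theta,\beta)=\rho(x)|_S\}.
\]
It commutes with restriction to nonempty subsets of $S$. Both it and its inverse are smooth, jointly with $x$.
\end{prop}

\begin{proof}
Let $z$ be given. For $j\leq a\leq b$ in $S$, equation \eqref{eqn:V} gives
\[
z^{0a}_{ab}=z^{0j}_{ab}\cdot_Vx^{ja}_{ab},\qquad x^{1a}_{ab}=x^{1j}_{ab}\cdot_Vx^{ja}_{ab}.
\]
So the quotient $\beta_{ab}:=z^{0j}_{ab}\cdot_V\iota_V(x^{1j}_{ab})$ is defined and does not depend on $j$. Taking $j=\min S$, we see from \eqref{eqn:interchange} that $\beta$ is a horizontal cocycle. We have $s_V\beta_{ab}=x^{11}_{ab}$ and $t_V\beta_{ab}=z^{00}_{ab}$. Setting $\theta_a:=z^{00}_{0a}$, we get \eqref{eqn:theta} from \eqref{eqn:H}. Thus $(\theta,\beta)$ is a cocycle in $E$ over $\rho(x)|_S$. It determines $z$, since the only entries not given by $x$ or by \eqref{eqn:row} are
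\begin{equation}\label{eqn:rest}
z^{00}_{ab}=t_V\beta_{ab}\quad(a\leq b\text{ in }S),\qquad z^{00}_{00}=t(\theta_a).
\end{equation}

Conversely, given $(\theta,\beta)$, extend $x|_S$ to a family $z$ by \eqref{eqn:row} and \eqref{eqn:rest}. This makes sense because $s_V\beta_{ab}=x^{11}_{ab}$ and because, by \eqref{eqn:theta}, $t(\theta_a)$ does not depend on $a$. We need to check \eqref{eqn:H} for $i=0$ and \eqref{eqn:V} for $h=0$. The family $z^{0j}$ satisfies \eqref{eqn:H} by \eqref{eqn:interchange} if $j\in S$. If $j=0$, it does so by \eqref{eqn:theta} and the fact that $t_V\beta$ is a cocycle. For $i\in S$, equation \eqref{eqn:V} is $x^{1i}_{ab}\cdot_Vx^{ij}_{ab}=x^{1j}_{ab}$ multiplied on the left by $\beta_{ab}$. For $i=0$, it says that $t_Vz^{0j}_{ab}=z^{00}_{ab}$, which holds by construction.

Finally, \eqref{eqn:row} does not depend on $S$, and both directions are given by formulas in the structure maps of $D$.
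\end{proof}

\begin{example}
A $3$-simplex $z$ is a staircase with two squares $\alpha_{11}=z^{01}_{12}$ and $\alpha_{12}=z^{01}_{23}$ in its first row, and a square $\alpha_{22}=z^{12}_{23}$ in its second row. The faces $f_0z$, $f_1z$, $f_2z$, $f_3z$ contain the squares
\[
\alpha_{22},\qquad\alpha_{12}\cdot_V\alpha_{22},\qquad\alpha_{11}\cdot_H\alpha_{12},\qquad\alpha_{11}.
\]
The change of variables \eqref{eqn:row} divides the second of these by the first. The last three then become $\alpha_{12}$, $\alpha_{11}\cdot_H\alpha_{12}$, and $\alpha_{11}$, the sides of a triangle in the nerve of $D\arrows H$. Any two of them determine the third.
\end{example}

\section{The horn maps}\label{sec:horns}

\begin{lemma}\label{lemma:horns}
For $n\geq 3$, every horn map $\lambda_{n,k}$ of $X=\barW ND$ is a diffeomorphism. Every $\lambda_{2,k}$ is a submersion of manifolds, and is surjective if $D$ is full.
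\end{lemma}

\begin{proof}
Let $n\geq 2$, and suppose first that $k\geq 1$. An $(n,k)$-horn consists of its $0$th face $x\in X(I)$ and, for each $i\in I\setminus\{k\}$, an extension $z_i$ of $x|_{I\setminus\{i\}}$ to the vertex $0$, such that the $z_i$ agree on their overlaps. The sets $I\setminus\{i\}$ and their intersections contain $k$, so Proposition \ref{prop:row} applies to them as well as to $I$. It gives diffeomorphisms
\begin{align}
X_n&\cong\{(x,e):e\in N_IE,\ \pi e=\rho(x)\},\label{eqn:simplex}\\
\Lambda_{n,k}X&\cong\{(x,(e_i)):(e_i)\text{ is a horn in }NE,\ \pi e_i=\rho(x)|_{I\setminus\{i\}}\},\notag
\end{align}
where $x\in X(I)$ and $i\in I\setminus\{k\}$. Under these, $\lambda_{n,k}$ keeps $x$ and sends $e$ to its horn, which has dimension $n-1$.

If $n\geq 3$, then by Lemma \ref{lemma:nerve} the horn $(e_i)$ has a unique filler $e$, depending smoothly on it. The cocycles $\pi e$ and $\rho(x)$ fill the same horn in $NV$, so they are equal by the same lemma. Hence $\lambda_{n,k}$ has a smooth inverse.

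If $n=2$, then $e$ is an arrow of $E$ over the arrow $\rho(x)$ of $V$, and its horn is its source (for $k=2$) or its target (for $k=1$). So $\lambda_{2,k}$ is a base change of $(\pi,s_E)$ or $(\pi,t_E)$. Its codomain $\Lambda_{2,k}X$ is a manifold, being a fiber product of two submersions $X_1\to M$. The claim now follows from the discussion of \eqref{eqn:corner}.

For $k=0$, we reflect. Let $D^\dagger$ have the same squares as $D$, with horizontal product $(\alpha,\alpha')\mapsto\alpha'\cdot_V\alpha$ and vertical product $(\alpha,\alpha')\mapsto\alpha'\cdot_H\alpha$. Its double-source map is $(t_H,t_V)$. Since
\[
(t_H,t_V)(\iota_H\iota_V\alpha)=\bigl((s_H\alpha)^{-1},(s_V\alpha)^{-1}\bigr),
\]
$D^\dagger$ is a double Lie groupoid, and it is full if $D$ is. The substitution
\[
(x^\dagger)^{ij}_{ab}=x^{n-b,\,n-a}_{n-j,\,n-i}
\]
exchanges \eqref{eqn:H} and \eqref{eqn:V}. It therefore defines diffeomorphisms $\barW_nND\cong\barW_nND^\dagger$ that turn $f_i$ into $f_{n-i}$, and so it identifies $\lambda_{n,0}$ for $D$ with $\lambda_{n,n}$ for $D^\dagger$.
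\end{proof}

It remains to check the regularity that is built into the definitions. For the face maps, we use the standard argument of extending a face by successive horn fillings (cf.\ \cite[Lemma 2.4]{Hen}).

\begin{lemma}\label{lemma:manifold}
$X$ is a simplicial manifold, and its horn spaces are manifolds.
\end{lemma}

\begin{proof}
In \eqref{eqn:simplex}, the cocycle $e$ is obtained by choosing its object at the vertex $n$ over a prescribed point of $M$, and then choosing $e_{n-1,n},\dots,e_{12}$ in turn, each with prescribed source and prescribed image under $\pi$. So $X_n$ is obtained from $X_{n-1}$ by successive base changes of the submersions $f_0:X_1\to M$ and \eqref{eqn:corner}. By induction it is a manifold. By Lemma \ref{lemma:horns}, all the horn spaces are then manifolds and all the horn maps are submersions; for $n=1$, the horn maps are the face maps $X_1\to M$.

The identity $f_i\delta_i=f_{i+1}\delta_i=\mathrm{id}$ shows that the faces are surjective and the degeneracies are embeddings. To see that $f_i$ is a submersion, we construct a local section through a given $x\in X_n$. Fix $k\neq i$. For $y\in X([n]\setminus\{i\})$ near $f_ix$ and $k\in T\subseteq[n]$, we define $z_T(y)\in X(T)$ by induction on $|T|$, smoothly in $y$, compatibly with restriction, and with $z_T(f_ix)=x|_T$. If $i\notin T$, put $z_T(y)=y|_T$. If $i\in T$, then the simplices $z_{T\setminus\{j\}}(y)$, for $j\in T\setminus\{k\}$, form a horn, and we fill it using a local section of the horn map through $x|_T$. Then $z_{[n]}$ is the required section.
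\end{proof}

Together, Lemmas \ref{lemma:horns} and \ref{lemma:manifold} give the theorem of Mehta and Tang, including their stronger conclusion in dimensions above $2$.

\begin{thm}
For any double Lie groupoid $D$, the bar construction $\barW ND$ is a local Lie $2$-groupoid whose horn maps $\lambda_{n,k}$ are diffeomorphisms for all $n\geq 3$. If $D$ is full, then $\barW ND$ is a Lie $2$-groupoid.
\end{thm}

\end{document}
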